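\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cM{\mathcal{M}}
\def\cA{\mathcal{A}}
\newcommand{\ta}{\theta}
\newcommand{\Ga}{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The elliptic Chaundy--Bullard identity]
{The elliptic Chaundy--Bullard identity\\
in several variables and with complex bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A19; Secondary 05A30, 33D67, 33E05}
\keywords{Chaundy--Bullard identity, elliptic hypergeometric series,
elliptic hypergeometric integrals, lattice paths, B\'ezout identity}

\begin{abstract}
The elliptic Chaundy--Bullard identity of Hoshi, Katori, Koornwinder and
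Schlosser splits $1$ into two truncated elliptic hypergeometric series.
We extend it in two directions at once. The number of terms may be any
$r\ge2$, which gives an elliptic analogue of the identity of Damjanovic,
Klamkin and Ruehr, and the $r$ summation bounds may be arbitrary complex
numbers. The series then become $(r-1)$-fold elliptic hypergeometric
integrals, and these are the only interpolating functions which satisfy
a boundedness condition. We also show that the finite identities are
B\'ezout identities, which for $r=2$ settles a question left open by the
above authors. A second extension, of type $A$, is obtained by the
same method.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \textit{Chaundy--Bullard identity} \cite{CB60} states that
\begin{equation}\label{CB}
1=(1-x)^{n+1}\sum_{k=0}^m\binom{n+k}kx^k
+x^{m+1}\sum_{k=0}^n\binom{m+k}k(1-x)^k
\end{equation}
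for $m,n\in\N_0:=\{0,1,2,\dots\}$. Its history and its many proofs are
described by Koornwinder and Schlosser \cite{KS08,KS13}; for later
variations see \cite{AE14,AK22}.

Three kinds of extensions of \eqref{CB} concern us here. The first has
more variables. For $k,m\in\N_0^r$ write $|k|:=k_1+\dots+k_r$, and
$k\le m$ if $k_j\le m_j$ for all $j$. Damjanovic, Klamkin and Ruehr
observed in 1986 (see \cite[Sections~1 and~10]{KS08}) that
\begin{equation}\label{DKR}
1=\sum_{i=1}^r\xi_i\sum_{\substack{0\le k\le m\\k_i=m_i}}
\frac{|k|!}{k_1!\cdots k_r!}\,\xi_1^{k_1}\cdots\xi_r^{k_r},
\qquad\text{if}\quad\xi_1+\dots+\xi_r=1.
\end{equation}
The second has complex summation bounds. The two terms in \eqref{CB}
are normalized incomplete beta functions, and by Carlson's theorem this
is their only interpolation of moderate growth \cite[Section~8]{KS08}.
Likewise \eqref{DKR} comes from a dissection of Dirichlet's integral
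\cite[Section~12]{KS08}. The third kind consists of basic and elliptic
analogues. One basic analogue of \eqref{CB} is due to Ma \cite{M09}.
The most general one known to us is the elliptic identity of Hoshi,
Katori, Koornwinder and Schlosser \cite{HKKS}, which has two terms and
integer bounds.

The aim of this paper is an identity which has all three features:
\textit{it is elliptic, it has any number of terms, and its bounds are
complex}.

We need some notation. Let $q\in\C^\times:=\C\setminus\{0\}$ be the
\textit{base} and $p$, with $0<|p|<1$, the \textit{nome}. With
$(u;p)_\infty:=\prod_{j\ge0}(1-up^j)$, the \textit{theta function} and
the \textit{theta-shifted factorial} are
\[
\ta(u)=\ta(u;p):=(u;p)_\infty(p/u;p)_\infty,\qquad
(u)_n:=\ta(u)\ta(uq)\cdots\ta(uq^{n-1}).
\]
For $|q|<1$ put $(u;p,q)_\infty:=\prod_{j,s\ge0}(1-up^jq^s)$. Ruijsenaars'
\textit{elliptic gamma function} \cite{Ru97} is
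$\Ga(u):=(pq/u;p,q)_\infty/(u;p,q)_\infty$. Several arguments, or a sign
$\pm$, denote a product, so that
$\ta(uv^\pm)=\ta(uv,u/v)=\ta(uv)\ta(u/v)$. We have
$\ta(u)=\ta(p/u)=-u\,\ta(1/u)$ and
\begin{equation}\label{gamma}
\Ga(qu)=\ta(u)\Ga(u),\qquad\Ga(pu)=\ta(u;q)\Ga(u),\qquad
\Ga(u)\Ga(pq/u)=1.
\end{equation}
We will use two classical identities (see \cite[p.~451]{WW62} and
\cite[Sections~3--5]{R04}). They are the addition formula
\begin{equation}\label{addition}
\ta(us^\pm,vt^\pm)-\ta(ut^\pm,vs^\pm)=\frac vs\,\ta(st^\pm,uv^\pm)
\end{equation}
and the partial fraction expansion
\begin{equation}\label{pfA}
\sum_{i=1}^r\frac{\prod_{s=1}^{r+1}\ta(z_it_s)}
{\ta(uz_i)\prod_{j\ne i}\ta(z_i/z_j)}
=\frac{\prod_{s=1}^{r+1}\ta(u/t_s)}{\prod_{j=1}^r\ta(uz_j)},
\qquad u=t_1\cdots t_{r+1}z_1\cdots z_r.
\end{equation}
Finally, $\Delta(z_1,\dots,z_r):=\prod_{i<j}z_j\,\ta(z_i/z_j)$. This
function is antisymmetric.

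Fix $r\ge2$, and let $a=(a_1,\dots,a_r)$, $c$ and
$x=(x_1,\dots,x_{r-1})$ have entries in $\C^\times$. Unless stated
otherwise, $i,j,s$ run from $1$ to $r$, and $\ell$ from $1$ to $r-1$.
For $k\in\N_0^r$ abbreviate $z_j=a_jq^{k_j}$ and $w=cq^{|k|}$, and define
\begin{gather}
\eta_i(k):=\prod_{j\ne i}\frac{\ta(wz_j^\pm)}{\ta(z_iz_j^\pm)},\qquad
h_i(k):=\eta_i(k)\prod_\ell\frac{\ta(z_ix_\ell^\pm)}{\ta(wx_\ell^\pm)},
\label{h}\\
B(k):=\frac{\Delta(z)}{\Delta(a)}\,
\frac{(q)_{|k|}\prod_j(ca_jq^{k_j},c/a_j)_{|k|-k_j}}
{\prod_{j,s}(qa_j/a_s)_{k_j}\prod_{j<s}(a_ja_s)_{k_j+k_s}},\label{B}\\
A(k):=B(k)\prod_\ell
\frac{\prod_j(a_jx_\ell^\pm)_{k_j}}{(cx_\ell^\pm)_{|k|}}.\label{A}
\end{gather}
Our first result is an elliptic extension of \eqref{DKR}.

\begin{theorem}\label{thm:finite}
Let $m\in\N_0^r$. Then, as an identity of meromorphic functions,
\begin{equation}\label{finite}
1=\sum_{i=1}^rS_i(m),\qquad\text{where}\quad
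S_i(m):=\sum_{\substack{0\le k\le m\\k_i=m_i}}A(k)\,h_i(k).
\end{equation}
\end{theorem}

To pass to complex $m_j$, fix $q$ with $0<|q|<1$ and regard
$v_j=q^{m_j}$ as free variables. Let $\cM$ be the connected manifold of
all $(p,a,c,x,v)$ with $0<|p|<1$ and all other coordinates in
$\C^\times$. Let $U$ be the open set of all $(a,c,x)$ with
\[
|c|<|a_j|,\qquad|a_jx_\ell^{\pm1}|<1,\qquad
a_j/a_s\notin q^{\Z}\quad(j\ne s).
\]
Denote by $F_i(y_1,\dots,y_r)$ the function which results from
$A(k)h_i(k)$ when each $(u)_n$ is written as $\Ga(uq^n)/\Ga(u)$ and each
$q^{k_j}$ is then replaced by $y_j$. Put
\[
\psi(y):=-y\frac d{dy}\log\ta(y;q),\qquad K(y;v):=\psi(1/y)-\psi(qv/y).
\]
The following is our main theorem.

\begin{theorem}\label{thm:complex}
For each $i$ there is exactly one meromorphic function $P_i$ on $\cM$
with the following two properties.
\begin{enumerate}
\item[(i)] For every $m\in\N_0^r$, the restriction of $P_i$ to
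$v=(q^{m_1},\dots,q^{m_r})$ is defined and equals $S_i(m)$.
\item[(ii)] For every compact $C\subset U$ there is a $\delta>0$ such
that $P_i$ is holomorphic and bounded on the part of $\cM$ where
$(a,c,x)\in C$, all $|v_j|<\delta$, and $|p|<\delta|v_1\cdots v_r|^2$.
\end{enumerate}
These functions satisfy, on all of $\cM$,
\begin{equation}\label{complex}
1=P_1+P_2+\dots+P_r.
\end{equation}
On a non-empty open subset of $\cM$, and with a radius $\varrho$, both
specified in Section~\ref{sec:sum}, they are given by
\begin{equation}\label{integral}
P_i=\oint_{|y_j|=\varrho\ (j\ne i)}F_i(y)\big|_{y_i=v_i}
\prod_{j\ne i}K(y_j;v_j)\,\frac{dy_j}{2\pi\sqrt{-1}\,y_j}.
\end{equation}
\end{theorem}

Let us see how the earlier identities are recovered. Take $r=2$, and
write $(a,b)$ for $(a_1,a_2)$ and $(m,n)$ for $(m_1,m_2)$. Then $h_1$ and
$A$ are the functions $h$ and $A$ of \cite[Section~2.2]{HKKS}, and $S_2$
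equals
\begin{align}\label{pmn}
&p_{m,n}(x;a,b,c):=
\frac{(ac,c/a,bx^\pm)_{n+1}}{(ab,b/a,cx^\pm)_{n+1}}\\*
&\qquad\times\sum_{k=0}^m
\frac{\ta(acq^{n+2k})\,(acq^n,bcq^n,c/b,q^{n+1},ax^\pm)_k}
{\ta(acq^n)\,(q,aq/b,abq^{n+1},ac,cq^{n+1}x^\pm)_k}\,q^k.\nonumber
\end{align}
So \eqref{finite} becomes
\begin{equation}\label{HKKS}
1=p_{m,n}(x;a,b,c)+p_{n,m}(x;b,a,c),
\end{equation}
which is \cite[Theorem~1.1]{HKKS}. For general $r$, let $q\to1$ and put
$\xi_i:=h_i(0)$. Then $h_i(k)\to\xi_i$ and
$A(k)\to|k|!\prod_j\xi_j^{k_j}/k_j!$. The points $\xi$ obtained in this
way are dense in the hyperplane $\xi_1+\dots+\xi_r=1$
(Lemma~\ref{lem:forward}), so we get \eqref{DKR} in full. We thus have
the two chains
\[
\eqref{complex}\to\eqref{finite}\to\eqref{HKKS}\to\eqref{CB}
\qquad\text{and}\qquad
\eqref{complex}\to\eqref{finite}\to\eqref{DKR}\to\eqref{CB}.
\]
As far as we know, \eqref{finite} with $r\ge3$ is new even for $p=0$.

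Theorem~\ref{thm:finite} is proved in Section~\ref{sec:paths} by carrying
the lattice path argument of \cite{KS08,HKKS} over to $\N_0^r$. The theta
function computation needed there is, in another normalization, the
induction step in Rosengren's proof \cite[Theorem~6.1]{R04} of the
elliptic $D_r$ Jackson summation. Paths in $\Z^r$ with other elliptic
weights were used by Schlosser \cite{S25} for an elliptic multinomial
theorem. Theorem~\ref{thm:complex} is proved in
Section~\ref{sec:complex}. It rests on a hidden antisymmetry of the
summand. The authors of \cite[Section~3]{HKKS} interpreted three basic
limits of \eqref{HKKS} as B\'ezout identities, and left open whether
\eqref{HKKS} itself, or its case $p=0$, can be interpreted and proved in
this way. Section~\ref{sec:Bezout} shows that it can. In
Section~\ref{sec:typeA} we give a second extension of \eqref{HKKS} to $r$
terms and complex bounds.

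\section{Proof of Theorem~\ref{thm:finite} by weighted lattice paths
in $r$ dimensions}\label{sec:paths}

\subsection{Paths with general weights}
Let $e_1,\dots,e_r$ be the unit vectors. Give the step $k\to k+e_i$ a
weight $h_i(k)$, arbitrary for the moment, and give a path the product
of the weights of its steps. The total weight $A(k)$ of the paths from
$0$ to $k$ is determined by
\begin{equation}\label{rec}
A(0)=1,\qquad A(k)=\sum_{i:\,k_i>0}A(k-e_i)\,h_i(k-e_i)\quad(k\ne0).
\end{equation}

\begin{proposition}\label{prop:exit}
Assume \eqref{rec}, and that $\sum_ih_i(k)=1$ for all $k$. Let
$D\subset\N_0^r$ be finite and non-empty, and such that $k\in D$ and
$0\le k'\le k$ imply $k'\in D$. Then
\begin{equation}\label{exit}
1=\sum_{k\in D}\ \sum_{i:\,k+e_i\notin D}A(k)\,h_i(k).
\end{equation}
\end{proposition}

\begin{proof}
The sum of $A(k)h_i(k)$ over all $k\in D$ and all $i$ is
$\sum_{k\in D}A(k)$. By \eqref{rec}, the terms with $k+e_i\in D$
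contribute $\sum_{k\in D\setminus\{0\}}A(k)$. Hence the other terms
contribute $A(0)=1$.
\end{proof}

\subsection{Proof of \eqref{finite}}
From now on $h_i$ and $A$ are given by \eqref{h}--\eqref{A}, with generic
parameters. Formula \eqref{pfD} below is known (see
\cite[Section~4]{R04}). We include a proof because it also yields the
last assertion.

\begin{lemma}\label{lem:forward}
For all $u$ and generic $z_1,\dots,z_r$ we have
\begin{equation}\label{pfD}
\prod_\ell\ta(ux_\ell^\pm)=\sum_i\prod_{j\ne i}
\frac{\ta(uz_j^\pm)}{\ta(z_iz_j^\pm)}\prod_\ell\ta(z_ix_\ell^\pm).
\end{equation}
In particular $\sum_ih_i(k)=1$. As $x$ varies, $(h_1(0),\dots,h_r(0))$
runs through a dense subset of the hyperplane $\xi_1+\dots+\xi_r=1$.
\end{lemma}

\begin{proof}
Fix generic $s,t\in\C^\times$ and put
$\wp(u):=\ta(us^\pm)/\ta(ut^\pm)$. By \eqref{addition}, $\ta(uv^\pm)$ is
the product of $\wp(u)-\wp(v)$, a function of $u$, and a function of $v$.
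Therefore
\[
\prod_{j\ne i}\frac{\ta(uz_j^\pm)}{\ta(z_iz_j^\pm)}
\prod_\ell\frac{\ta(z_ix_\ell^\pm)}{\ta(ux_\ell^\pm)}
=f(\wp(z_i))\prod_{j\ne i}\frac{\wp(u)-\wp(z_j)}{\wp(z_i)-\wp(z_j)},
\]
where $f(X):=\prod_\ell(X-\wp(x_\ell))/(\wp(u)-\wp(x_\ell))$. By Lagrange
interpolation the right-hand sides add up to $f(\wp(u))=1$, which is
\eqref{pfD}.

Now take $u=c$ and $z=a$, and let $f$ be any polynomial of degree less
than $r$. The right-hand sides define a linear bijection from these
polynomials to $\C^r$, under which the hyperplane corresponds to
$f(\wp(c))=1$. The non-constant elliptic function $\wp$ takes every
value. So every $f$ of exact degree $r-1$ with $f(\wp(c))=1$ comes from
some $x$.
\end{proof}

\begin{lemma}\label{lem:backward}
The function \eqref{A} satisfies \eqref{rec}.
\end{lemma}

\begin{proof}
Clearly $A(0)=1$. Let $k\ne0$, $z_j=a_jq^{k_j}$ and $u=cq^{|k|-1}$. If
$k_i>0$, then
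\begin{align*}
\frac{B(k-e_i)}{B(k)}&=\frac{\ta(cz_i/q)}{\ta(q^{|k|})}
\prod_j\frac{\ta(z_i/a_j)}{\ta(ua_j)}
\prod_{j\ne i}\frac{\ta(z_iz_j^\pm/q)}{\ta(z_i/z_j,u/z_j)},\\
\eta_i(k-e_i)&=\prod_{j\ne i}\frac{\ta(uz_j^\pm)}{\ta(z_iz_j^\pm/q)}.
\end{align*}
The factors containing $x$ are the same in $A(k-e_i)h_i(k-e_i)$ and in
$A(k)$. Hence
\begin{equation}\label{ratio}
\frac{A(k-e_i)h_i(k-e_i)}{A(k)}
=\frac{\prod_j\ta(uz_j)}{\ta(q^{|k|})\prod_j\ta(ua_j)}\cdot
\frac{\ta(cz_i/q)\prod_j\ta(z_i/a_j)}
{\ta(uz_i)\prod_{j\ne i}\ta(z_i/z_j)}.
\end{equation}
If $k_i=0$ the right-hand side vanishes, since $\ta(1)=0$. Its sum over
all $i$ is $1$, by \eqref{pfA} with $t_j=1/a_j$ for $j\le r$ and
$t_{r+1}=c/q$.
\end{proof}

\begin{proof}[Proof of \eqref{finite}]
By the two lemmas, Proposition~\ref{prop:exit} applies. Take
$D=\{k:0\le k\le m\}$.
\end{proof}

The choice $D=\{k:|k|<N\}$ gives instead, in view of \eqref{rec},
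\begin{equation}\label{Jackson}
\sum_{|k|=N}A(k)=1,
\end{equation}
which is Rosengren's summation \cite[Theorem~6.1]{R04}.

\section{Proof of Theorem~\ref{thm:complex} by summing Laurent series}
\label{sec:complex}

The quantity $A(k)$ is invariant under simultaneous permutations of the
$a_j$ and the $k_j$, and these permutations permute the $h_i(k)$. It is
therefore enough to construct $P_r$.

\subsection{A hidden antisymmetry}
In this section $z_j=a_jy_j$, $Y=y_1\cdots y_r$ and $w=cY$. Put
\[
G(y):=\frac{\Delta(z)\,\Ga(qY)}
{\prod_{j,s}\Ga(qz_j/a_s)\prod_{j<s}\Ga(z_jz_s)}
\prod_j\frac{\Ga(wa_j,w/z_j)}{\Ga(cz_j)}
\prod_\ell\frac{\prod_j\Ga(z_jx_\ell^\pm)}{\Ga(wx_\ell^\pm)}
\]
and $G_0:=G(1,\dots,1)$. By definition,
\[
F_r(y)=\frac{G(y)}{G_0}\prod_{j<r}\frac{\ta(wz_j^\pm)}{\ta(z_rz_j^\pm)}
\prod_\ell\frac{\ta(z_rx_\ell^\pm)}{\ta(wx_\ell^\pm)}.
\]

\begin{lemma}\label{lem:sym}
Put $z_0:=p/w$. Then $F_r=\gamma E$, where
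\begin{align}
\gamma&:=\frac{(-1)^{r-1}\prod_\ell\Ga(qz_rx_\ell^\pm)}
{G_0\,\Ga(cz_r)\prod_s\Ga(qz_r/a_s)},\nonumber\\
E&:=\Delta(z_0,\dots,z_{r-1})\prod_{0\le j<s<r}\Ga(pq/z_jz_s)\label{E}\\*
&\qquad\times\prod_{j=0}^{r-1}\Big(\Ga(pq/cz_j,\,p/z_rz_j)
\prod_{s=1}^r\Ga(pa_s/z_j)\prod_\ell\Ga(z_jx_\ell^\pm)\Big).\nonumber
\end{align}
In particular, $\gamma$ is independent of $y_1,\dots,y_{r-1}$, and $E$ is
antisymmetric in $z_0,\dots,z_{r-1}$.
\end{lemma}

\begin{proof}
Since $\ta(wz_j)=\ta(z_0/z_j)$ and $z_r\ta(z_j/z_r)=-z_j\ta(z_r/z_j)$,
\[
\Delta(z_1,\dots,z_r)\prod_{j=1}^{r-1}\frac{\ta(wz_j)}{\ta(z_r/z_j)}
=(-1)^{r-1}\Delta(z_0,\dots,z_{r-1}).
\]
Let $1\le j<r$. By \eqref{gamma}, the gamma functions in \eqref{E} which
contain $z_0$ arise as
\begin{gather*}
\Ga(qY)=\Ga(pq/cz_0),\qquad\Ga(wa_s)=\Ga(pa_s/z_0),\qquad
\Ga(w/z_r)=\Ga(p/z_rz_0),\\
\Ga(w/z_j)\ta(w/z_j)=\Ga(pq/z_0z_j),\qquad
\frac1{\Ga(wx_\ell^\pm)\ta(wx_\ell^\pm)}=\Ga(z_0x_\ell^\pm).
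\end{gather*}
Moreover $1/(\Ga(z_rz_j)\ta(z_rz_j))=\Ga(p/z_rz_j)$ and
$\Ga(z_rx_\ell^\pm)\ta(z_rx_\ell^\pm)=\Ga(qz_rx_\ell^\pm)$. Finally, apply
$1/\Ga(u)=\Ga(pq/u)$ to those remaining denominators of $G$ which do not
contain $z_r$.
\end{proof}

The function $E$ resembles the integrand of the $A_{r-1}$ beta integral
of Spiridonov and Warnaar \cite{SW06}. We will not need their
evaluation.

\subsection{Summation up to a complex bound}\label{sec:sum}
Given a point of $\cM$, set $y_r=v_r$. Let $\cA$ be the set of
$(y_1,\dots,y_{r-1})\in(\C^\times)^{r-1}$ for which all gamma functions in
\eqref{E} have arguments of modulus less than $1$. Let $\Omega$ be the
set of points of $\cM$ for which $\cA$ contains
$\{1,v_1\}\times\dots\times\{1,v_{r-1}\}$.

Both $\cA$ and $\Omega$ are defined by strict linear inequalities between
the logarithms of the moduli of the coordinates. So they are open,
logarithmically convex and connected. For every $p$, the set $\Omega$
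contains the points with
\begin{equation}\label{point}
|v_j|=|x_\ell|=1,\qquad|a_j|=\rho,\qquad|c|=|p|/\rho,
\qquad\text{where}\quad|p|^{1/2}<\rho<1.
\end{equation}
Indeed, for $|y_j|=1$ we then have $|z_0|=\dots=|z_r|=\rho$, and the
arguments have moduli $|pq|/\rho^2$, $|q|$, $|p|/\rho^2$, $|p|$ and $\rho$.

At a point of $\Omega$, the function $E$ is holomorphic on $\cA$ and has a
Laurent expansion $E=\sum_{n\in\Z^{r-1}}E_ny^n$ there.

\begin{lemma}\label{lem:const}
If $n_j=0$ for some $j$, then $E_n=0$.
\end{lemma}

\begin{proof}
The substitution $y_j\mapsto p/(ca_jY)$, with the other variables fixed,
interchanges $z_0$ and $z_j$. So it preserves $\cA$ and changes the sign
of $E$. It permutes the monomials $y^n$ up to constant factors, and it
fixes those with $n_j=0$. For such $n$ we get $E_n=-E_n$.
\end{proof}

We can therefore define
\begin{equation}\label{J}
P_r:=\gamma J,\qquad J:=\sum_{n\in(\Z\setminus\{0\})^{r-1}}E_n
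\prod_{j=1}^{r-1}\frac{1-(qv_j)^{n_j}}{1-q^{n_j}}.
\end{equation}
For every integer $n\ne0$,
\begin{equation}\label{bound}
\bigg|\frac{1-(qv_j)^n}{1-q^n}\bigg|\le\frac{1+|v_j|^n}{1-|q|}.
\end{equation}
So $J$ is dominated by the absolute Laurent series of $E$ at the points
with $y_j\in\{1,v_j\}$, which are interior points of $\cA$. The $E_n$ are
holomorphic on $\Omega$, being integrals over the unit torus. By Cauchy's
estimates the series converges locally uniformly, and $J$ is holomorphic
on $\Omega$.

If $v_j=q^{m_j}$ with $m_j\in\N_0$, the $j$-th quotient in \eqref{J}
equals $\sum_{k_j=0}^{m_j}q^{k_jn_j}$. The points
$(q^{k_1},\dots,q^{k_{r-1}})$ which occur here lie in $\cA$ by
convexity. By Lemma~\ref{lem:const}, therefore,
\begin{equation}\label{interp}
P_r=S_r(m)\qquad\text{on}\quad\Omega\cap\{v=q^m\},\quad m\in\N_0^r.
\end{equation}

Next we write $J$ as an integral. With
$\psi_+(y):=\sum_{j\ge0}yq^j/(1-yq^j)$ we have
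$\psi(y)=\psi_+(y)-\psi_+(q/y)$. Hence, for $1<|y|<|v|<1/|q|$,
\begin{align}\label{K}
K(y;v)&=\psi_+(1/y)-\psi_+(qy)-\psi_+(qv/y)+\psi_+(y/v)\\*
&=\sum_{n\ne0}\frac{1-(qv)^n}{1-q^n}\,y^{-n}.\nonumber
\end{align}
Consider the points of $\Omega$ with $1<\varrho<|v_j|<1/|q|$ for all
$j<r$. If $\varrho$ is close to $1$, there are such points near
\eqref{point}. For them the torus $|y_j|=\varrho$ lies in $\cA$, and
termwise integration gives
\begin{equation}\label{Jint}
J=\oint_{|y_j|=\varrho}E\,\prod_{j=1}^{r-1}K(y_j;v_j)\,
\frac{dy_j}{2\pi\sqrt{-1}\,y_j}.
\end{equation}
This is \eqref{integral}.

\subsection{Meromorphic continuation}
Continuation theorems for elliptic hypergeometric integrals were proved
by Rains \cite[Section~10]{Ra10}. We need a version for arbitrary
monomials which includes the variable $p$, and we prove it directly. Let
$\mathbb D^\times:=\{p:0<|p|<1\}$.

\begin{lemma}\label{lem:cont}
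Let $\alpha_1,\dots,\alpha_N\in\Z^d$. For $s=1,\dots,N$ let $g_s(t;p)$ be
such that $(t;p,q)_\infty\,g_s(t;p)$ is holomorphic on
$\C\times\mathbb D^\times$. Then
\[
I(t_1,\dots,t_N;p):=\oint_{|y_j|=1}\prod_{s=1}^Ng_s(t_sy^{\alpha_s};p)
\prod_{j=1}^d\frac{dy_j}{2\pi\sqrt{-1}\,y_j},\qquad|t_s|<1,
\]
extends to a meromorphic function on $\C^N\times\mathbb D^\times$.
\end{lemma}

\begin{proof}
Write $g_s(t;p)=\sum_{n\ge0}g_{s,n}(p)t^n$ for $|t|<1$. Then $I$ is the
sum of $\prod_sg_{s,n_s}(p)t_s^{n_s}$ over all $n\in\N_0^N$ with
$\sum_sn_s\alpha_s=0$. These $n$ are the lattice points of a pointed
rational cone. A triangulation of the cone (see
\cite[Section~4.5]{St12}) partitions them into finitely many sets
\begin{equation}\label{piece}
\{n^{(0)}+k_1n^{(1)}+\dots+k_bn^{(b)}:k_1,\dots,k_b\in\N_0\},
\end{equation}
with $n^{(0)}\in\N_0^N$ and linearly independent
$n^{(1)},\dots,n^{(b)}\in\N_0^N$. It suffices to treat the sum over one
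such set.

Fix $p_0\in\mathbb D^\times$ and an $R>1$ such that $(t;p_0,q)_\infty$ has
no zero on $|t|=R$. For $p$ near $p_0$, move the contour in Cauchy's
formula for $g_{s,n}$ to $|t|=R$. The poles crossed are simple except for
finitely many $p$, and we get
\begin{equation}\label{coeff}
g_{s,n}(p)=\sum_\lambda\rho_{s,\lambda}(p)\lambda^n+\varepsilon_{s,n}(p).
\end{equation}
Here $\lambda$ runs through finitely many monomials in $p,q$, with
$|\lambda|\le1$. The $\rho_{s,\lambda}$ are meromorphic, and the
$\varepsilon_{s,n}$ are holomorphic and uniformly $O(R^{-n})$.

Insert \eqref{coeff} and multiply out. In a typical term,
$\varepsilon_{s,n_s}$ is chosen for the $s$ in some set $T$, and
$\rho_{s,\lambda_s}\lambda_s^{n_s}$ for the other $s$. Sum this term over
\eqref{piece}. If $n^{(j)}$ vanishes on $T$, the sum over $k_j$ splits
off as a geometric series, with the meromorphic value
$\big(1-\prod_{s\notin T}(\lambda_st_s)^{n^{(j)}_s}\big)^{-1}$. The sum
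over the remaining $k_j$ is dominated by a product of geometric series
with ratios $|t^{n^{(j)}}|/R$.

We have thus obtained a meromorphic continuation for $p$ near $p_0$ and
$t$ in the domain where all $|t^{n^{(j)}}|<R$, $1\le j\le b$. These
domains are connected, contain the unit polydisc, and exhaust $\C^N$ as
$R\to\infty$. Hence the continuations fit together.
\end{proof}

Apply this to \eqref{Jint}, after replacing $y_j$ by $\varrho y_j$. By
\eqref{E} and \eqref{K}, the integrand is a finite sum of products of
factors $g(ty^\alpha;p)$, where $t$ is a constant times a Laurent monomial
in the coordinates of $\cM$. Either $g(t;p)$ is $\psi_+(t)$ or
$1/(t;p,q)_\infty$, and then $|t|<1$, or $g$ is entire in $t$. In the
latter case we rescale $g$ so that $|t|<1$ near a given point.
Lemma~\ref{lem:cont} now gives a meromorphic function on $\cM$ which
equals $J$ near that point, and hence on the connected set $\Omega$. So
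$P_r=\gamma J$ extends meromorphically to $\cM$.

\subsection{Proof of \eqref{complex}}

\begin{lemma}\label{lem:props}
The function $P_r$ has properties {\rm(i)} and {\rm(ii)} of
Theorem~\ref{thm:complex}.
\end{lemma}

\begin{proof}
Let $(a,c,x)$ lie in a compact subset of $U$. Note that $|c|<|a_j|<1$.
Substitute $p=\tau Y^2$. We claim that $\gamma$ and $E$ become holomorphic
near every point with $\tau=0$ and all $|y_j|\le1$, where $y_j=0$ is
allowed.

First, $1/G_0$ is holomorphic at $p=0$, by the definition of $U$. Next,
for $0\le j<s<r$,
\[
z_s\ta(z_j/z_s)=(z_s-z_j)\,(pz_j/z_s;p)_\infty\,(pz_s/z_j;p)_\infty,
\]
and $z_j$, $pz_j/z_s$, $pz_s/z_j$ are polynomials in $y,\tau$. Every other
factor has the form $\Ga(X)$ or $1/\Ga(X)=\Ga(pq/X)$, where $X$ is a
product of distinct $y_j$ times a coefficient independent of $p$. Thus
$pq/X$ is $\tau$ times a polynomial in $y$. So $1/\Ga(X)$ is holomorphic
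for small $\tau$, and $\Ga(X)$ is holomorphic if $|X|<1$. The $X$ for which
$\Ga(X)$ occurs are
\[
qY,\quad wa_s,\quad w/z_r,\quad qz_rx_\ell^{\pm1},\quad\text{and}\quad
qw/z_j,\quad z_jx_\ell^{\pm1}\quad(1\le j<r),
\]
and all of them have modulus less than $1$. This proves the claim.

Expanding in powers of $y$ and $\tau$, we find a $\delta>0$ such that
\begin{equation}\label{Fexp}
F_r=\sum_{d\ge0}\ \sum_{n_1,\dots,n_r\ge-2d}f_{d,n}\,p^dy^n
\qquad(0<|y_j|\le1,\ |p|\le\delta|Y|^2),
\end{equation}
where $\sum|f_{d,n}|\delta^d$ converges uniformly on the compact set.

Now let $0<|v_j|\le1$ for all $j$, and
$0<|p|\le\delta|v_1\cdots v_r|^2$. If $y_r=v_r$ and
$|v_j|\le|y_j|\le1$, then $|p|\le\delta|Y|^2$. For small $\delta$ the
previous discussion shows that our point lies in $\Omega$ and that $P_r$
is holomorphic there. These points include a non-empty open subset of
the connected manifold $\{v=q^m\}$, for every $m\in\N_0^r$. So (i) follows
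from \eqref{interp}. Moreover, \eqref{J} and \eqref{Fexp} give
\begin{equation}\label{Pexp}
P_r=\sum_{d\ge0}\ \sum_{n:\,n_1\cdots n_{r-1}\ne0}f_{d,n}\,p^dv_r^{n_r}
\prod_{j=1}^{r-1}\frac{1-(qv_j)^{n_j}}{1-q^{n_j}}.
\end{equation}
Since $n_j\ge-2d$, it follows from \eqref{bound} that
$|P_r|\le(2/(1-|q|))^{r-1}\sum|f_{d,n}|\delta^d$. This proves (ii).
\end{proof}

The last lemma takes the place of Carlson's theorem. It is Ismail's
argument \cite{I77}, applied after a rescaling of the nome.

\begin{lemma}\label{lem:unique}
Let $f$ be meromorphic on $\cM$ and have property {\rm(ii)}. If $f$
vanishes on $\{v=q^m\}$ for all $m\in\N_0^r$ with sufficiently large
entries, then $f=0$.
\end{lemma}

\begin{proof}
Choose a compact $C\subset U$ with non-empty interior, fix
$(a,c,x)\in C$, and substitute $p=\tau(v_1\cdots v_r)^2$. Then $f$ is
holomorphic and bounded for $0<|v_j|,|\tau|<\delta$. By Riemann's
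extension theorem it is holomorphic on the full polydisc. For fixed
$\tau\ne0$ it vanishes on a product of $r$ sequences which accumulate at
$0$. The identity theorem, applied to one $v_j$ at a time, shows that it
vanishes identically. So $f$ vanishes on an open subset of $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Existence is Lemma~\ref{lem:props}, and \eqref{integral} is
\eqref{Jint}. Uniqueness follows from Lemma~\ref{lem:unique}. By
Theorem~\ref{thm:finite}, the same lemma applies to
$f=P_1+\dots+P_r-1$, and this gives \eqref{complex}.
\end{proof}

\begin{remark}
For $p=0$ only the terms with $d=0$ and $n_1,\dots,n_{r-1}>0$ remain in
\eqref{Pexp}. In each index, a sum $\sum_{k=0}^mf(k)$ has then been
replaced by $\sum_{k\ge0}(f(k)-f(k+m+1))$. This is the fractional sum of
M\"uller and Schleicher \cite{MS11}, which produces the incomplete beta
function when it is applied to \eqref{CB}, see \cite[Section~8]{KS08}.
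In this sense the $P_i$ are elliptic analogues of incomplete Dirichlet
integrals. We do not study their limit $q\to1$ for non-integer $m$.
\end{remark}

\subsection{The case of two terms}
The incomplete beta function is a Gau{\ss} hypergeometric function.
Correspondingly, \eqref{pmn} for complex $m,n$ is a value of Spiridonov's
elliptic analogue of that function (see \cite{Sp08}),
\[
V(t_1,\dots,t_8):=\frac{(p;p)_\infty(q;q)_\infty}2\oint_{|\zeta|=1}
\frac{\prod_{s=1}^8\Ga(t_s\zeta^\pm)}{\Ga(\zeta^2,\zeta^{-2})}\,
\frac{d\zeta}{2\pi\sqrt{-1}\,\zeta},
\]
where $|t_s|<1$ and $t_1\cdots t_8=p^2q^2$.

\begin{proposition}\label{prop:V}
Let $r=2$, $(a_1,a_2)=(a,b)$, $\mu=qv_1$, $\nu=qv_2$ and
$\sigma^2=apq/c\nu$. Wherever the eight arguments of $V$ have modulus
less than $1$,
\begin{align*}
P_2&=\ta(\mu,ac\mu\nu/pq;q)\,
\frac{\Ga(b\nu x^\pm,cx^\pm,c\nu/a,aq/b,b/a,ab)}
{\Ga(ax^\pm,bx^\pm,bc\nu/q,b\nu/a,\nu,c/a,c/b)}\\*
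&\quad\times V\Big(\sigma x,\frac\sigma x,\frac{pq}{c\sigma},
\frac{pq}{b\nu\sigma},\frac{pb}\sigma,\frac a\sigma,\frac{a\mu}\sigma,
\frac{q\sigma}{a\mu}\Big).
\end{align*}
\end{proposition}

\begin{proof}
Call the arguments $t_1,\dots,t_8$ and put $\alpha=t_6$. The region in
question is connected, so we may work near \eqref{point}, with
$1<|\sigma/a|<|v_1|$, and take $\varrho=|\sigma/a|$ in \eqref{Jint}. For
$z_1=\sigma\zeta$ we have $z_0=\sigma/\zeta$, and
\begin{gather*}
E=\sigma\zeta\,\ta(\zeta^{-2})\,\Ga(c\nu/a,p\alpha\zeta^\pm)
\prod_{s=1}^5\Ga(t_s\zeta^\pm),\\
\gamma=\frac{\Ga(q,b\nu x^\pm,cx^\pm,aq/b,b/a,ab)}
{a\,\Ga(ax^\pm,bx^\pm,bc\nu/q,b\nu/a,\nu,c/a,c/b)}.
\end{gather*}
The kernel is $\kappa(\zeta)=\psi(\alpha/\zeta)-\psi(\alpha\mu/\zeta)$.
As $E$ is odd under $\zeta\mapsto1/\zeta$, we may replace it by one half
of
\[
\kappa(\zeta)-\kappa(1/\zeta)=(q;q)_\infty^2\,
\frac{\alpha\,\ta(\mu,\alpha^2\mu,\zeta^2;q)}
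{\zeta\,\ta(\alpha\zeta^\pm,\alpha\mu\zeta^\pm;q)}.
\]
To see this equality, note that the left-hand side is odd and invariant
under $\zeta\mapsto q\zeta$, with four simple poles modulo $q^\Z$. Its
zeros are therefore the four points with $\zeta^2\in q^\Z$, and the
constant is found from the pole $\zeta=\alpha$. It remains to use
$\Ga(q)=(p;p)_\infty/(q;q)_\infty$ and the following consequences of
\eqref{gamma}:
\begin{gather*}
\frac{\Ga(p\alpha\zeta^\pm)}{\ta(\alpha\zeta^\pm;q)}=\Ga(t_6\zeta^\pm),
\qquad\frac1{\ta(\alpha\mu\zeta^\pm;q)}=\Ga(t_7\zeta^\pm,t_8\zeta^\pm),\\
\ta(\zeta^{-2})\,\ta(\zeta^2;q)=\frac1{\Ga(\zeta^2,\zeta^{-2})}.\qedhere
\end{gather*}
\end{proof}

Thus \eqref{complex} with $r=2$ is a relation between two values of $V$.
We have not examined whether this special case can also be deduced from
the contiguous relations and transformations of $V$ in \cite{Sp08}.

\section{The elliptic identities as B\'ezout identities}
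\label{sec:Bezout}

In this section $a,c,q,p$ are fixed and generic, and $p=0$ is also
allowed. Let $\xi_1,\dots,\xi_r$ be indeterminates, and define the forms
\[
L_u:=\sum_i\xi_i\prod_{j\ne i}\frac{\ta(ua_j^\pm)}{\ta(ca_j^\pm)},\qquad
L_u^{(n)}:=L_uL_{uq}\cdots L_{uq^{n-1}},\qquad
\Phi_k:=\prod_jL_{a_j}^{(k_j)}.
\]
Then $L_c=\xi_1+\dots+\xi_r$, and $L_{a_i}$ is a non-zero multiple of
$\xi_i$. By \eqref{pfD}, the substitution $\xi_i=h_i(0)$ sends
\begin{equation}\label{subst}
L_u\quad\text{to}\quad
\prod_\ell\frac{\ta(ux_\ell^\pm)}{\ta(cx_\ell^\pm)}.
\end{equation}
By Lemma~\ref{lem:forward}, two forms of the same degree are equal as
soon as they agree after this substitution.

\subsection{Any number of terms}

\begin{theorem}\label{thm:Bezout}
Let $m\in\N_0^r$ and $M=|m|+1$. Then \eqref{finite} is equivalent to the
identity
\begin{equation}\label{Bezout}
L_c^{(M)}=\sum_iL_{a_i}^{(m_i+1)}Q_i
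\end{equation}
in $\C[\xi_1,\dots,\xi_r]$, where
\[
Q_i:=\sum_{\substack{0\le k\le m\\k_i=m_i}}B(k)\eta_i(k)\,
L_{cq^{|k|+1}}^{(|m|-|k|)}\prod_{j\ne i}L_{a_j}^{(k_j)}.
\]
The coefficients $B(k)\eta_i(k)$ are the only ones for which
\eqref{Bezout} holds. The degree $M$ is minimal: for $N<M$, the form
$L_c^{(N)}$ is not in the ideal generated by the $L_{a_i}^{(m_i+1)}$.
\end{theorem}

\begin{proof}
The substitution \eqref{subst} sends
$B(k)\eta_i(k)\Phi_{k+e_i}/L_c^{(|k|+1)}$ to $A(k)h_i(k)$. This gives the
equivalence. In the same way \eqref{pfD} and \eqref{Jackson} become
\begin{equation}\label{linear}
L_u=\sum_iL_{z_i}\prod_{j\ne i}\frac{\ta(uz_j^\pm)}{\ta(z_iz_j^\pm)},
\qquad L_c^{(N)}=\sum_{|k|=N}B(k)\Phi_k.
\end{equation}

Take $z_i=a_iq^{k_i}$ and $u=a_1,\dots,a_r$. We see that the $L_{z_i}$
span all linear forms. Since $L_{z_i}\Phi_k=\Phi_{k+e_i}$, it follows by
induction that the multiples of $\Phi_k$ of degree $N$ are spanned by the
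$\Phi_{k'}$ with $k'\ge k$ and $|k'|=N$. For $k=0$, a count of dimensions
shows that the $\Phi_{k'}$ with $|k'|=N$ are a basis of the forms of degree
$N$. The part of degree $N$ of the ideal is spanned by those basis
elements for which $k'\not\le m$. If $N<M$, there is a $k\le m$ with
$|k|=N$, and $B(k)\ne0$. By \eqref{linear}, $L_c^{(N)}$ is then not in the
ideal.

For uniqueness put $\Psi_k:=L_{cq^{|k|}}^{(M-|k|)}\Phi_k$ for $|k|\le M$.
By \eqref{linear}, $\Psi_k=\sum_i\eta_i(k)\Psi_{k+e_i}$ if $|k|<M$. Let
$\partial$ be the set of points $k+e_i$ with $0\le k\le m$ and $k_i=m_i$.
Each of them determines $k$ and $i$. So we must show that a relation
$\sum_k\beta(k)\Psi_k=0$, with $\beta$ supported on $\partial$, is trivial.
For $|k|\le M$ define recursively
\[
g(k):=\beta(k)+\sum_{i:\,k_i>0}\eta_i(k-e_i)\,g(k-e_i).
\]
Rewriting the relation one level at a time gives
$\sum_{|k|=M}g(k)\Phi_k=0$, so $g(k)=0$ for $|k|=M$. Also $g(k)=0$ for
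$k\le m$. If $g\ne0$, there is thus an $i$ such that $k_i>m_i$ for some
$k$ in the support of $g$. Choose such a $k$ with $k_i$ maximal. Then
$|k|<M$ and $k+e_i\notin\partial$, and the recursion at $k+e_i$ reads
$0=\eta_i(k)g(k)$. This is a contradiction. Hence $g=0$, and so
$\beta=0$.
\end{proof}

\subsection{A proof of \eqref{HKKS} from B\'ezout's identity}
For $r=2$ this point of view gives a proof without lattice paths. We use
the notation of \eqref{pmn} and the summation of Frenkel and Turaev
\cite{FT97}: if $\alpha^2q^{s+1}=\beta_1\beta_2\beta_3\beta_4$, then
\begin{multline*}
\sum_{k=0}^s\frac{\ta(\alpha q^{2k})}{\ta(\alpha)}
\frac{(\alpha,\beta_1,\dots,\beta_4,q^{-s})_k}
{(q,\alpha q/\beta_1,\dots,\alpha q/\beta_4,\alpha q^{s+1})_k}\,q^k\\
=\frac{(\alpha q,\alpha q/\beta_1\beta_2,\alpha q/\beta_1\beta_3,
\alpha q/\beta_2\beta_3)_s}
{(\alpha q/\beta_1,\alpha q/\beta_2,\alpha q/\beta_3,
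\alpha q/\beta_1\beta_2\beta_3)_s}.
\end{multline*}

By \eqref{subst}, the zero of the binary form $L_u$ corresponds to $x=u$.
So $L_a^{(m+1)}$ and $L_b^{(n+1)}$ have simple zeros and are coprime. By
B\'ezout's identity there are unique forms $Q_1$ and $Q_2$, of degrees $n$
and $m$, with
\[
L_c^{(m+n+1)}=L_a^{(m+1)}Q_1+L_b^{(n+1)}Q_2.
\]
The form $Q_2$ is determined by the $m+1$ conditions that
$L_b^{(n+1)}Q_2/L_c^{(m+n+1)}$ equals $1$ at $x=aq^s$, $s=0,\dots,m$. Now
\eqref{pmn} is visibly $L_b^{(n+1)}/L_c^{(m+n+1)}$ times a form of degree
$m$. At $x=aq^s$ its sum terminates at $k=s$. The above summation, with
$\alpha=acq^n$ and
$(\beta_1,\dots,\beta_4)=(bcq^n,c/b,q^{n+1},a^2q^s)$, evaluates it as
\[
\frac{(acq^{n+1},aq/c,aq^{-n}/b,ab)_s}{(aq/b,abq^{n+1},ac,aq^{-n}/c)_s}.
\]
The factor in front of the sum is the reciprocal of this, because
\[
\frac{(uq^s)_{n+1}}{(u)_{n+1}}=\frac{(uq^{n+1})_s}{(u)_s},\qquad
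\frac{(uq^{-s})_{n+1}}{(u)_{n+1}}
=q^{-s(n+1)}\frac{(q/u)_s}{(q^{-n}/u)_s}.
\]
Hence $L_b^{(n+1)}Q_2/L_c^{(m+n+1)}=p_{m,n}(x;a,b,c)$. The same argument
with $(a,m)$ and $(b,n)$ interchanged determines $Q_1$, and \eqref{HKKS}
follows.

\section{A companion identity of type $A$}\label{sec:typeA}

The weights of Section~\ref{sec:paths} came from \eqref{pfD}. One can
also take them from \eqref{pfA}. Let $t_1,\dots,t_{r+1}\in\C^\times$ and
$c:=a_1\cdots a_rt_1\cdots t_{r+1}$. With $z_j=a_jq^{k_j}$ and
$w=cq^{|k|}$, put
\begin{align*}
\widetilde h_i(k)&:=\prod_{j\ne i}\frac{\ta(wz_j)}{\ta(z_i/z_j)}
\prod_{s=1}^{r+1}\frac{\ta(z_it_s)}{\ta(w/t_s)},\\
\widetilde A(k)&:=\frac{\Delta(z)}{\Delta(a)}\,
\frac{(q)_{|k|}\prod_j(ca_jq^{k_j})_{|k|-k_j}}
{\prod_{j,s}(qa_j/a_s)_{k_j}}
\prod_{s=1}^{r+1}\frac{\prod_j(a_jt_s)_{k_j}}{(c/t_s)_{|k|}}.
\end{align*}

\begin{theorem}\label{thm:typeA}
Theorems~\ref{thm:finite} and~\ref{thm:complex} remain true when
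$A,h_i$ are replaced by $\widetilde A,\widetilde h_i$, the parameters
$(a,c,x)$ by $(a,t)$, and $U$ by the set where all $|a_jt_s|<1$ and
$a_j/a_s\notin q^\Z$ for $j\ne s$.
\end{theorem}

\begin{proof}
We have $\sum_i\widetilde h_i(k)=1$ by \eqref{pfA}. Formula \eqref{ratio}
holds unchanged. Indeed, the factors containing $t$ cancel, and the
factors $\ta(z_iz_j/q)$ and $\ta(u/z_j)$, which cancelled in the proof of
Lemma~\ref{lem:backward}, are now absent. So Proposition~\ref{prop:exit}
gives the finite identity.

The computation in Lemma~\ref{lem:sym} now gives
\[
E=\Delta(z_0,\dots,z_{r-1})\prod_{j=0}^{r-1}\Big(\Ga(pq/cz_j)
\prod_{s=1}^r\Ga(pa_s/z_j)\prod_{s=1}^{r+1}\Ga(z_jt_s)\Big),
\]
and in $\gamma$ the product over $\ell$ becomes
$\prod_{s=1}^{r+1}\Ga(qz_rt_s)$. Again $E$ is antisymmetric. In place of
\eqref{point} take $|v_j|=|a_j|=1$ and $|t_s|=|p|^{1/(r+1)}$. In the proof
of Lemma~\ref{lem:props}, the arguments $X$ for which $\Ga(X)$ occurs are
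$qY$, $wa_s$, $z_jt_s$ and $qz_rt_s$, while $1/G_0$ contains
$\Ga(c/t_s)$. All these arguments have modulus less than $1$, since
$ca_s$ and $c/t_s$ are products of numbers of the form $a_jt_{s'}$. The
rest of the proof of Theorem~\ref{thm:complex} needs no change.
\end{proof}

For $r=2$ and $(t_1,t_2,t_3)=(x,1/x,c/a_1a_2)$ we have
$\widetilde h_i=h_i$ and $\widetilde A=A$, so Theorem~\ref{thm:typeA}
also contains \eqref{HKKS}. For these weights, the counterpart of
\eqref{Jackson} is Rosengren's elliptic Jackson summation of type $A$
\cite[Theorem~5.1]{R04}.

\end{document}
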